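\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\let\eps=\varepsilon
\let\sm=\smallsetminus

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[A directed P\'osa--Seymour theorem]{A directed P\'osa--Seymour theorem up to the orientation of the longest chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Treglown asked whether minimum semi-degree $\frac{k}{k+1}n$ forces the $k$-th power of a Hamiltonian cycle in an $n$-vertex digraph. We show for every $k\geq2$ that minimum semi-degree $(\frac{k}{k+1}+o(1))n$ forces an orientation of the $k$-th power of a Hamiltonian cycle in which all arcs of length less than $k$ point forwards. Moreover, almost half of the arcs of length $k$ can be taken forwards or, alternatively, almost all of them backwards. The constant $\frac{k}{k+1}$ is optimal, and the result contains the approximate version of the P\'osa--Seymour conjecture. Treglown's question itself, in which every arc of length $k$ has to point forwards, is not resolved here.
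\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study degree conditions that force powers of Hamiltonian cycles in directed graphs. Our digraphs have no loops and at most one arc in each direction between any two vertices. The \emph{minimum semi-degree} $\delta^0(G)$ is the smallest in- or outdegree in~$G$. The \emph{$k$-th power} of a cycle $v_1\dots v_n$ consists of the pairs $v_iv_{i+j}$ with $1\leq j\leq k$, where indices are taken modulo~$n$. In the directed setting each of these pairs is an arc from $v_i$ to $v_{i+j}$. We refer to the pairs with $j=k$ as \emph{long chords}.

For graphs, the optimal minimum degree condition was conjectured by P\'osa and Seymour, and it was established for large $n$ in~\cite{KSS}.

\begin{thm}[Koml\'os, S\'ark\"ozy \& Szemer\'edi 1998]\label{thm:KSS}
If $n$ is sufficiently large in terms of $k$, then every $n$-vertex graph of minimum degree at least $\frac{k}{k+1}n$ contains the $k$-th power of a Hamiltonian cycle.\qed
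\end{thm}

By a theorem of Ghouila-Houri~\cite{GH}, every digraph with $\delta^0(G)\geq n/2$ is Hamiltonian. Treglown~\cite{Tr} suggested a common generalisation of these two results, which appears in the following form in~\cite{DHLMPT}.

\begin{quest}\label{q:T}
Does every $n$-vertex digraph $G$ with $\delta^0(G)\geq\frac{k}{k+1}n$ contain the $k$-th power of a Hamiltonian cycle?
\end{quest}

Theorem~\ref{thm:KSS}, applied to the graph formed by the $2$-cycles of $G$, shows that $\delta^0(G)\geq(1-\frac1{2k+2})n$ suffices for large~$n$. For $k=2$, DeBiasio, Han, Lo, Molla, Piga, and Treglown~\cite{DHLMPT} proved that minimum total degree $(\frac85+o(1))n$, and hence semi-degree $(\frac45+o(1))n$, is enough. The exact total degree threshold for $k=2$ was found by Wang, Wei, and Yan~\cite{WWY}. For larger~$k$, the lack of a connecting lemma is identified in~\cite{DHLMPT} as the main obstacle. At the conjectured density, Zhang, Wang, and Yan~\cite{ZWY} showed that semi-degree $(\frac23+o(1))n$ yields the square of a Hamiltonian cycle with its long chords reversed.

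We work at the conjectured density for every~$k$. Our result gives an asymptotic answer to Question~\ref{q:T} up to the direction of the long chords.

\begin{thm}\label{thm:main}
For every $k\geq2$ and $\eps>0$ there exists $n_0$ such that every digraph $G=(V,E)$ on $n\geq n_0$ vertices with $\delta^0(G)\geq(\frac{k}{k+1}+\eps)n$ admits a cyclic ordering $v_1\dots v_n$ of~$V$ with the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:1} $v_iv_{i+j}\in E$ for all $i$ and all $j$ with $1\leq j<k$.
\item\label{it:2} For every $i$ at least one of $v_iv_{i+k}$ and $v_{i+k}v_i$ is in $E$.
\item\label{it:3} $v_iv_{i+k}\in E$ for at least $(\frac12-\eps)n$ indices $i$, and $v_{i+k}v_i\in E$ for at least $(1-\eps)n$ indices~$i$.
\end{enumerate}
\end{thm}

By~\ref{it:1} and~\ref{it:2}, any $k+1$ consecutive vertices are pairwise adjacent. So a digraph with an independent set of size $\lfloor\frac n{k+1}\rfloor+1$ and all other arcs present shows that the constant $\frac{k}{k+1}$ is optimal. For symmetric digraphs we recover the approximate version of Theorem~\ref{thm:KSS}.

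We stress that Theorem~\ref{thm:main} falls short of a full answer to Question~\ref{q:T}, since about half of the long chords may be available in the wrong direction only. Discarding the long chords yields the following bound for that question.

\begin{cor}\label{cor:main}
For every $k\geq1$ and $\eps>0$, every sufficiently large $n$-vertex digraph with $\delta^0(G)\geq(1-\frac1{k+2}+\eps)n$ contains the $k$-th power of a Hamiltonian cycle.\qed
\end{cor}

Neither statement follows from a total degree condition, since there are digraphs of minimum total degree $2(1-\frac1{k+3})n-O(1)$ without the $k$-th power of a Hamiltonian cycle~\cite{DHLMPT}.

\subsection*{Organisation}
The proof uses the absorption method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. Its building blocks are the near-cliques discussed in Section~\ref{sec:near}. The main work is in Section~\ref{sec:walks}, where we show that any two near-cliques on $k+1$ vertices are connected by a walk. In Section~\ref{sec:abs} we turn these walks into paths and deduce Theorem~\ref{thm:main}. Section~\ref{sec:rem} contains some open problems.

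\section{Near-cliques in dense digraphs}\label{sec:near}

From now on $k\geq2$ is fixed. We write $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\sm\{v\}$. A sequence is sometimes identified with the set of its entries.

\subsection{Walks and near-cliques}
We say that $u$ \emph{blocks} $v$ if $uv$ is not an arc. In particular, every vertex blocks itself. Let $b(u,v)=1$ if $u$ blocks $v$ and $b(u,v)=0$ otherwise, and set
\[
a(u,v)=b(u,v)+b(v,u)\qquad\text{and}\qquad a(u,S)=\sum_{v\in S}a(u,v)\,.
\]

\begin{dfn}
A sequence of vertices $v_1\dots v_\ell$ is a \emph{walk} if $b(v_i,v_j)=0$ whenever $0<j-i<k$, and $a(v_i,v_j)\leq1$ whenever $j-i=k$. A \emph{path} is a walk without repeated vertices.
\end{dfn}

Two walks that overlap in at least $k$ entries can be glued together. If we reverse all arcs and read all sequences backwards, then walks remain walks. We call this symmetry \emph{reversal}.

A digraph $R=(V,E)$ is \emph{rich} if $\delta^0(R)>\frac k{k+1}|V|$. Equivalently, every vertex blocks, and is blocked by, fewer than $\frac{|V|}{k+1}$ vertices. Averaging over $z\in V$ gives the following.

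\begin{lemma}\label{lem:av}
If $u_1,\dots,u_i,w_1,\dots,w_j$ are not necessarily distinct vertices of a rich digraph and $i+j\leq 2k+2$, then some vertex $z$ satisfies $\sum_r b(u_r,z)+\sum_r b(z,w_r)\leq1$.\qed
\end{lemma}

The following sets, and the exchange operation $S*z$ below, come from the work of Czygrinow, DeBiasio, Molla, and Treglown~\cite{CDMT}. Their results were applied to powers of cycles in~\cite{DHLMPT}.

\begin{dfn}
A set $S$ is a \emph{near-clique} if $a(v,S-v)\leq1$ for every $v\in S$. Its \emph{components} are the \emph{pairs} $\{u,v\}\subseteq S$ with $a(u,v)=1$ and the remaining vertices, which we call \emph{single}. A \emph{round} of $S$ is an ordering of $S$ in which the vertices of each pair are consecutive and the blocked one comes first. We call $S$ \emph{large} if $|S|\geq k+1$.
\end{dfn}

If $\sigma$ is a round of a large near-clique, then $\sigma\sigma\sigma\dots$ is a walk.

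For a near-clique $S$ let $X(S)=\{z\colon a(z,S)\leq1\}$. This set is disjoint from~$S$. A vertex $z\in X(S)$ is \emph{free} if $a(z,S)=0$. Otherwise it is \emph{anchored}, and its \emph{anchor} is the unique $u\in S$ with $a(z,u)=1$. We set
\[
S*z=\begin{cases}S-u+z&\text{if $z$ has an anchor $u$ that belongs to a pair,}\\ S+z&\text{otherwise.}\end{cases}
\]
This is again a near-clique. In the first case $z$ is single in $S*z$, and $S*z$ has fewer pairs than~$S$. The \emph{descendants} of $S$ are the sets obtained from $S$ by zero or more such operations. Every near-clique containing $S$ is a descendant of~$S$. By Lemma~\ref{lem:av}, every near-clique in a rich digraph has a large descendant.

To \emph{insert} an anchored vertex $z$ into a sequence means to place it immediately before its anchor if the anchor blocks~$z$, and immediately after its anchor otherwise. If the anchor is single, this turns a round of $S$ into a round of $S+z$. If the anchor lies in a pair with round $ww'$, then insertion yields one of the sequences
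\begin{equation}\label{eq:ins}
zww'\ \ (\text{anchor }w)\,,\qquad wzw'\ \ (\text{either anchor})\,,\qquad ww'z\ \ (\text{anchor }w')\,.
\end{equation}
In each of them no entry blocks a later one. The first entry is $w$ or $z$, and this remains true after deleting the anchor.

\subsection{Covering by near-cliques}
The next lemma is a fractional version of a tiling result from~\cite{CDMT}. We include a short proof.

\begin{lemma}\label{lem:frac}
In a rich digraph there are weights $x_S\geq0$ on the near-cliques of size $k+1$ such that $\sum_{S\ni v}x_S=1$ for every vertex~$v$.
\end{lemma}

\begin{proof}
Consider nonnegative weights on the near-cliques of size at most $k+1$, including the empty set, such that $\sum_Sx_S=\frac{|V|}{k+1}$ and $\sum_{S\ni v}x_S\leq1$ for every~$v$. Choose them so that $\sum_Sx_S|S|$ is maximal and, subject to this, the weighted number of pairs is minimal. If all sets of positive weight have size $k+1$, we are done.

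Otherwise there are a set $T$ with $x_T>0$ and $|T|\leq k$, and a vertex $v$ with $\sum_{S\ni v}x_S<1$. Since
\[
\sum_Sx_S\,a(v,S)\leq a(v,V)<\frac{2|V|}{k+1}\,,
\]
we have $v\in X(S)$ for some $S$ with $x_S>0$. If $|S*v|\leq k+1$, then moving a little weight from $S$ to $S*v$ contradicts our choice. So $S+v$ is a near-clique of size $k+2$. For small $\eta>0$, decrease $x_S$ by $(k+1)\eta$ and $x_T$ by~$\eta$, and then add $\eta$ to the weight of each $(k+1)$-subset of $S+v$. The constraints still hold, and $\sum_Sx_S|S|$ grows by $(k+1-|T|)\eta$, a contradiction.
\end{proof}

The following observation will provide the absorbers.

\begin{lemma}\label{lem:att}
For every vertex $v$ of a rich digraph there is a near-clique $S$ of size $k+1$ with $a(v,S)\leq1$.
\end{lemma}

\begin{proof}
Among the near-cliques $J$ with $|J|\leq k$ and $a(v,J)=0$, take a largest one with as few pairs as possible. If $|J|<k$, then Lemma~\ref{lem:av} gives $z$ with $a(z,J)+2a(z,v)\leq1$, and $J*z$ contradicts this choice. So $|J|=k$. Now take $z$ with $a(z,J)+a(z,v)\leq1$. By the choice of $J$, the vertex $z$ is not anchored in a pair. Hence $S=J+z$ is as required.
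\end{proof}

\section{Walks between near-cliques}\label{sec:walks}

Throughout this section we work in a fixed rich digraph. Our aim is the following result.

\begin{thm}\label{thm:walk}
If $\sigma$ and $\sigma'$ are rounds of large near-cliques in a rich digraph, then some walk starts with $\sigma$ and ends with~$\sigma'$.
\end{thm}

\subsection{Large near-cliques}
Two rounds of large near-cliques are \emph{equivalent} if there are walks from each of them to the other.

\begin{lemma}\label{lem:large}
Let $S$ be a large near-clique.
\begin{enumerate}[label=\upshape(\alph*)]
\item All rounds of $S$ are equivalent.
\item If $S'$ is a near-clique such that $S'=S+v$, or such that $S'=S-u+v$ and $v$ is single in~$S'$, then the rounds of $S$ and $S'$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S'$ be as in (b) and let $\sigma$ be a round of~$S$. If $S'=S+v$, obtain $\sigma'$ by inserting $v$ (at the end, if $v$ is free). Otherwise obtain $\sigma'$ by writing $v$ in place of~$u$. Then $\sigma'$ is a round of~$S'$. In $\sigma\sigma'$ or $\sigma'\sigma$, consider an entry $x$ of the first round and an entry $y$ of the second with $a(x,y)>0$. Their distance is at least $|S|\geq k+1$, unless they form a pair, in which case it is at least~$k$. So both sequences are walks. Thus every round of $S$ is equivalent to some round of~$S'$, and it remains to prove~(a).

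Suppose first that $|S|\geq k+2$. It suffices to interchange two consecutive components $C$ and~$C'$ of a round. Move the vertices of $C$ behind $C'$ one at a time, starting with the last one, and concatenate the two or three orderings that occur. From one ordering to the next, no vertex moves more than one place to the left. So repeated vertices have distance at least $|S|-1\geq k+1$. In each ordering the blocked vertex of a pair precedes its partner, and the distance from the partner to the next occurrence of the blocked vertex is at least $|S|-2\geq k$. Hence we obtain a walk.

For $|S|=k+1$ we use induction on the number of pairs. Lemma~\ref{lem:av} gives some $z\in X(S)$. The set $S*z$ is larger than $S$ or has fewer pairs, so its rounds are equivalent. By the first paragraph, every round of $S$ is equivalent to one of them.
\end{proof}

\subsection{Near-cliques with \texorpdfstring{$k$}{k} vertices}
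We shall have to pass through near-cliques with only $k$ vertices. A round of such a set is too short to be repeated, so every repetition needs an additional vertex. The next lemma shows that these vertices can be supplied until a large descendant is reached. In its proof, each anchor removed by the operation $*$ may be used one last time as an additional vertex.

\begin{lemma}[Descent Lemma]\label{lem:desc}
Let $J$ be a near-clique with $k$ vertices. Let a round of $J$ be cut into \emph{segments} $C_1,\dots,C_q$ of length one or two, so that no pair is split and $C_q$ consists of two single vertices. Let $g$ and $p$ be vertices, let $B$ arise from $C_q$ by adding $g$ in some position, and let $D$ be a sequence of $|C_1|$ vertices from $C_1+p$. Suppose that
\begin{enumerate}[label=\upshape(\roman*)]
\item $W=DC_2\dots C_{q-1}B$ is a walk,
\item $g$ blocks no vertex of $J\sm C_q$ and $p$ blocks no vertex of $J\sm C_1$, and
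\item if $|C_1|=2$, then the last entry $d$ of $D$ and the first entry $c$ of $C_1$ satisfy $a(d,c)\leq1$.
\end{enumerate}
Then the first $k$ of the $k+1$ entries of $W$ can be extended to a walk that ends with a round of a large descendant of~$J$.
\end{lemma}

For $q=1$ we understand that $W=B$ and $p=g$, and all conditions on $D$ and $p$ are void. In that situation the proof consists of Case~2 only.

\begin{proof}
We read the indices of the segments modulo $q$ and proceed in stages. At each stage we have a descendant of the original set with $k$ vertices, again called~$J$, and a round of it cut into segments $C_1,\dots,C_q$ without splitting a pair. We also have a walk $D_1\dots D_\tau$ cut into \emph{pieces}, an index $\pi$ with $\tau-q<\pi<\tau$, and vertices $g$ and~$p$, such that the following holds.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $C_\tau$ consists of two single vertices, and $D_\tau$ arises from it by adding~$g$. Moreover, $D_s=C_s$ whenever $\tau-q<s<\tau$ and $s\neq\pi$.
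\item\label{S2} $D_\pi$ has at least $|C_\pi|$ entries, all from $C_\pi+p$. If $|C_\pi|=2$, then the last entry $d$ of $D_\pi$ and the first entry $c$ of $C_\pi$ satisfy $a(d,c)\leq1$.
\item\label{S3} $g$ blocks no vertex of $J\sm C_\tau$ and $p$ blocks no vertex of $J\sm C_\pi$.
\item\label{S4} Except at the first stage, $D_\pi$ has $|C_\pi|+1$ entries, and deleting $g$ from $D_\tau$ leaves a walk.
\end{enumerate}
The first stage is given by $W$, with $\tau=q$ and $\pi=1$. New pieces are appended by means of the following rule.
\begin{enumerate}[label=($\star$)]
\item\label{rule} Let $D_1\dots D_{s-1}$ be a walk, and let $D_s$ be a sequence in which no entry blocks a later one. Suppose that $D_{s-q+1}\dots D_{s-1}$ has at least $k+1-|C_s|$ entries, none of which blocks an entry of~$D_s$. If $|C_s|=2$, suppose also that $a(d,c)\leq1$ for the last entry $d$ of $D_{s-q}$ and the first entry $c$ of~$D_s$. Then $D_1\dots D_s$ is a walk.
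\end{enumerate}
Indeed, apart from $d$ and $c$ in the case $|C_s|=2$, the entries of $D_1\dots D_{s-q}$ and those of $D_s$ are more than $k$ places apart. Since $|J|=k$, the length condition holds as soon as one of the pieces $D_{s-q+1},\dots,D_{s-1}$ is longer than its segment.

Given a stage, we use Lemma~\ref{lem:av} to choose $z$ with
\begin{equation}\label{eq:z}
a(z,J)+b(g,z)+b(p,z)\leq1\,.
\end{equation}
In particular, if $z$ is anchored, then neither $g$ nor $p$ blocks it.

\smallskip
\noindent\emph{Case 1: $z$ has an anchor $u\in C_{\tau'}$, where $\tau<\tau'<\tau+q$.}
We append $D_s=C_s$ for $\tau<s<\tau'$, followed by the piece $D_{\tau'}$ obtained by inserting $z$ into~$C_{\tau'}$. Each step is allowed by~\ref{rule}. The long piece is~$D_\tau$, the condition on blocking follows from~\ref{S3} and~\eqref{eq:z}, and the last condition follows from~\ref{S1}, \ref{S2}, and~\eqref{eq:z}.

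If $u$ is single, we also append $D_s=C_s$ for $\tau'<s<\tau'+q$. Now $D_{\tau'}$ is the long piece in~\ref{rule}. For $s=\tau+q$ we use that $a(g,c)\leq1$ for both $c\in C_\tau$, which holds because $D_\tau$ is a walk. The last $q$ pieces form a round of $J+z$, and we are done.

If $u$ lies in a pair, we pass to a new stage with $J*z$, $\tau'$, and $u$ in the roles of $J$, $\tau$, and~$g$. The segment $C_{\tau'}$ is replaced by $D_{\tau'}$ with $u$ deleted. The new $p$ and $\pi$ are chosen as follows.
\begin{itemize}
\item If $\tau'\geq\pi+q$, they are the old $g$ and~$\tau$.
\item If $\tau'<\pi+q$, we keep $p$ and $\pi$, and we delete the old $g$ from $D_\tau$ before appending the new pieces. This case does not occur at the first stage, so~\ref{S4} allows the deletion, and $D_\pi$ serves as the long piece in~\ref{rule}.
\end{itemize}
In both cases \ref{S1}--\ref{S3} hold for the new stage. By the remark after~\eqref{eq:ins}, rule~\ref{rule} also applies to $D_{\tau'}$ with $u$ deleted, which gives~\ref{S4}. The number of pairs has decreased, so there are only finitely many stages.

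\smallskip
\noindent\emph{Case 2: $a(z,J\sm C_\tau)=0$.}
Then $J+z$ is a large near-clique. Write $C_\tau=cc'$ and $O=C_{\tau+1}\dots C_{\tau+q-1}$, so that $O$ has $k-2$ entries. We shall find a round $\sigma=s_1s_2s_3$ of $\{c,c',z\}$ and a sequence $B^*$ of three or four vertices from $\{c,c',g,z\}$ with the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $B^*$ starts with the first two entries of $D_\tau$, and no entry of $B^*$ blocks a later one. If $g$ occurs in $B^*$, then it has the same position as in~$D_\tau$. If $z$ occurs in~$B^*$, then $p$ does not block~$z$.
\item\label{B2} The last two entries $y_1y_2$ of $B^*$ satisfy $b(y_2,s_1)=0$, $a(y_1,s_1)\leq1$, and $a(y_2,s_2)\leq1$.
\end{enumerate}
This suffices. The pieces $D_{\tau-q+1},\dots,D_{\tau-1}$ have at least $k-2$ entries, so by~\ref{B1} and~\ref{S3} we may replace $D_\tau$ by~$B^*$. We can then append $O$ by~\ref{rule} and $\sigma$ by~\ref{B2}. The resulting walk ends with the round $O\sigma$ of $J+z$.

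Suppose first that $D_\tau$ is $gcc'$ or $cgc'$. If $z$ is anchored, obtain $\sigma$ by inserting $z$ into~$cc'$. If $z$ is free, obtain $\sigma$ from $D_\tau$ by writing $z$ in place of~$g$. Then choose $B^*$ from the following table.
\[
\begin{array}{c|ccc}
 &\sigma=zcc'&\sigma=czc'&\sigma=cc'z\\\hline
D_\tau=gcc'&gcc'&gczc'&gcc'z\\
D_\tau=cgc'&cgc'&cgc'&cgc'z
\end{array}
\]
Now suppose that $D_\tau=cc'g$.
\begin{itemize}
\item If $z$ is anchored and blocks its anchor, take $B^*=cc'gz$ and the round $\sigma$ that ends with~$z$.
\item If $g$ blocks $z$, then by~\eqref{eq:z} the vertex $z$ is free and not blocked by~$p$. Take $B^*=\sigma=cc'z$.
\item Otherwise take $B^*=cc'g$ and a round $\sigma$ that starts with~$z$.
\end{itemize}
In every case, \ref{B1} and~\ref{B2} follow directly from~\eqref{eq:z}, from $a(c,c')=0$, and from $a(g,c),a(g,c')\leq1$. For~\ref{B1} we also use that no entry of $D_\tau$ blocks a later one. This is automatic for $k\geq3$, since $D_\tau$ is a walk. For $k=2$ its first entry might block its third. This is harmless, because whenever both occur in $B^*$ they remain at distance at least~$k$.

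The first $k$ entries of $W$ have never been altered, so the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:walk}}
We consider an extremal near-clique whose descendants behave differently, in the spirit of Newman's lemma on confluent rewriting systems~\cite{New}.

Call a large near-clique \emph{blue} if its rounds can be reached from $\sigma$ by a walk, and \emph{red} otherwise. This is well defined by Lemma~\ref{lem:large}\,(a), and
\begin{equation}\label{eq:no}
\text{no walk starts with a blue round and ends with a red round.}
\end{equation}
Assume for a contradiction that some large near-clique is red. Call a near-clique \emph{mixed} if it has large descendants of both colours. The empty set is mixed, while by Lemma~\ref{lem:large}\,(b) no large near-clique is. Let $J$ be a mixed near-clique of maximum size and, subject to this, with as few pairs as possible. Then $|J|\leq k$.

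Call a near-clique \emph{better} if it is larger than $J$, or has the same size and fewer pairs. A better near-clique is not mixed, and we give it the common colour of its large descendants. It has the same colour as each of its descendants. We give each $x\in X(J)$ the colour of $J*x$. Since $J$ is mixed, both colours occur in~$X(J)$.

\begin{clm}\label{clm:1}
If $x,y\in X(J)$ and $a(x,J)+a(x,y)\leq1$, then $x$ and $y$ have the same colour.
\end{clm}

\begin{proof}
Suppose that $a(x,y)=0$. Then $(J*x)*y=(J*y)*x$, unless the anchors of $x$ and $y$ are the two vertices $u$ and $u'$ of a pair. In that case both sets contain the better near-clique $J-u-u'+x+y$.

Otherwise $x$ is free and $a(x,y)=1$. If $y$ is free, then $J+x+y$ is a descendant of both $J*x$ and $J*y$. If the anchor of $y$ is single, then $(J*y)*x=J*x$. If the anchor $u$ of $y$ lies in a pair, then $J*x$ and $(J*y)*x$ both contain the better near-clique $J-u+x$.
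\end{proof}

If $|J|<k$, then for any $x,y\in X(J)$ Lemma~\ref{lem:av} gives $z$ with $a(z,J)+a(z,x)+a(z,y)\leq1$. By Claim~\ref{clm:1} the vertices $x$, $y$, and $z$ would have the same colour. Consequently, $|J|=k$.

\begin{clm}\label{clm:2}
Let $K$ be a near-clique with $k-1$ vertices and fewer pairs than~$J$. If $x$ and $y$ are free for~$K$, then $K+x$ and $K+y$ have the same colour.
\end{clm}

\begin{proof}
We use induction on the number of pairs of~$K$. Choose $z$ with $a(z,K)+a(z,x)+a(z,y)\leq1$. If $z$ is free for~$K$, then $K+x+z$ and $K+y+z$ are near-cliques containing the better near-clique $K+z$, and we are done.

Otherwise $a(z,x)=a(z,y)=0$. If the anchor of $z$ is single, then $K+x+z$ and $K+y+z$ have the same colour by Lemma~\ref{lem:large}\,(b). If it lies in a pair, then $(K*z)+x$ and $(K*z)+y$ are descendants of $K+x$ and $K+y$, respectively, and the induction hypothesis applies to $K*z$.
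\end{proof}

\begin{clm}\label{clm:3}
Every vertex of $X(J)$ is anchored.
\end{clm}

\begin{proof}
Suppose that $x$ is free, and let $y\in X(J)$ have the other colour. If $J+y$ is a near-clique, this contradicts Lemma~\ref{lem:large}\,(b). Otherwise the anchor $u$ of $y$ lies in a pair. By Claim~\ref{clm:2}, the set $J*y=J-u+y$ has the colour of $J-u+x$, and hence that of $J+x$. This is again a contradiction.
\end{proof}

Take a blue vertex $x_0$ and a red vertex $y_0$ in $X(J)$, and choose $z$ with $a(z,J)+b(x_0,z)+b(z,y_0)\leq1$. By Claim~\ref{clm:3} we have $b(x_0,z)=b(z,y_0)=0$. Whatever the colour of $z$ is, we obtain
\[
\text{a blue $x\in X(J)$ and a red $y\in X(J)$ such that $x$ does not block $y$.}
\]
We now contradict~\eqref{eq:no}. The situation is invariant under reversal, provided that we exchange the colours and the roles of $x$ and~$y$. It suffices to find a walk $T$ with at least $k$ entries that can be extended forwards to a red round and backwards to a blue round. When we apply Lemma~\ref{lem:desc}, all segments that are not specified are components.

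\smallskip
\noindent\emph{Case 1: the anchors of $x$ and $y$ lie in different components $P$ and~$Q$.}
We regard $P$ and $Q$ as rounds, and we let $M$ be a round of $J\sm(P\cup Q)$. Obtain $A$ by inserting $x$ into~$P$, and $B$ by inserting $y$ into~$Q$. No entry of $AMB$ blocks a later one. Let $T$ arise from $AMB$ by deleting the first and the last entry, and let $D$ be $A$ without its first entry.

If $Q$ is a single vertex, then $DMBP$ is a walk by~\ref{rule}. It starts with $T$ and ends with the round $MBP$ of the red set $J+y$. If $Q$ is a pair, we apply Lemma~\ref{lem:desc} to the red set $J*y$ and the walk $DMB$, with $C_1=P$, with $p=x$, and with the anchor of $y$ as~$g$. So $T$ extends forwards to a red round. By reversal, it extends backwards to a blue round.

\smallskip
\noindent\emph{Case 2: $x$ and $y$ have the same single anchor~$s$.}
Let $O$, $A$, and $B$ be rounds of $J-s$, $\{s,x\}$, and $\{s,y\}$, respectively. Then $OAOB$ is a walk, unless $A=xs$ and $B=sy$. In that case $O\,xsy\,O\,sy$ is a walk. Either walk leads from the blue round $OA$ to the red round~$OB$.

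\smallskip
\noindent\emph{Case 3: both anchors lie in the same pair~$P$.}
By Claim~\ref{clm:2} they are distinct. Let $u$ be the anchor of $x$ and $u'$ the anchor of~$y$. Put $K=J\sm P$ and let $O$ be a round of~$K$. Then $J_x=K+u'+x$ is blue and $J_y=K+u+y$ is red.

Suppose first that $x$ blocks $u$ and $u'$ blocks~$y$. Then $PxOyP$ is a walk, and we let $T$ arise from it by deleting the first and the last entry. Apply Lemma~\ref{lem:desc} to $J_y$ and the walk $OyP$, with $g=u'$, $D=C_1$, and any $p\in C_1$. This extends $T$ forwards to a red round, and by reversal $T$ extends backwards to a blue round.

In the remaining case we may assume, by reversal, that $u'$ does not block~$y$. Choose $z$ with
\[
a(z,J_y)+b(u',z)+b(x,z)\leq1\,.
\]

Assume that $z$ is anchored in a component $Q$ of~$K$. Let $M$ be a round of $K\sm Q$, and obtain $B$ by inserting $z$ into~$Q$. No entry of $u'xyMB$ blocks a later one. Let $T$ arise from this sequence by deleting the first and the last entry.
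\begin{itemize}
\item If $Q$ is a single vertex, then $xyMBuy$ is a walk ending with a round of the red set $J_y+z$. If $Q$ is a pair, we apply Lemma~\ref{lem:desc} to $J_y*z$ and $xyMB$, with $C_1=uy$, $D=xy$, $p=x$, and the anchor of $z$ as~$g$. In both cases $T$ extends forwards to a red round.
\item Let $B'$ be $B$ without its last entry. After reversal, Lemma~\ref{lem:desc} applies to $J_x$ and $u'xyMB'$, with $Q$ as the first segment, $B'$ as~$D$, $p=z$, and $g=y$. So $T$ extends backwards to a blue round.
\end{itemize}

Finally, assume that $a(z,K)=0$. Obtain $\rho$ by inserting $z$ into $uy$, where we set $\rho=uzy$ if $z$ is free. Let $g$ be the last entry of~$\rho$. Then $g$ is either $y$ or the anchored vertex~$z$, so neither $u'$ nor $x$ blocks it. Moreover, $xg$ and $\rho$ satisfy~\ref{B2}. Hence $u'xgO\rho$ is a walk, and it ends with a round of the red set $J_y+z$. After reversal, Lemma~\ref{lem:desc} applies to $J_x$ and $u'xgO$, with $D=C_1$ and any $p\in C_1$. So $T=xgO$ also extends backwards to a blue round.

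All three cases contradict~\eqref{eq:no}, and Theorem~\ref{thm:walk} follows.\qed

\section{Absorption method and the proof of Theorem~\ref{thm:main}}\label{sec:abs}

In this section we set $t=k+1$ and fix $\eps\in(0,1/t)$. We let $G=(V,E)$ be an $n$-vertex digraph with $\delta^0(G)\geq(\frac k{k+1}+\eps)n$. All constants may depend on $k$ and~$\eps$, and $n$ is sufficiently large in terms of them.

A \emph{tile} is a round of a near-clique of size~$t$. The \emph{ends} of a path are its first $t$ and its last $t$ vertices. Our use of connectable ends, of the absorbing path, and of the reservoir follows the implementation of the method of~\cite{RRS} in~\cite{EMRSS}. As in the work of Lang~\cite{Lang}, we transfer existence statements to $G$ by sampling subsets of bounded size.

\begin{lemma}\label{lem:sample}
For every $\eta>0$ there is $s$ such that the following holds. If $Z\subseteq V$ has at most $2t$ vertices and $U$ is a uniformly random $s$-subset of $V\sm Z$, then $G[Z\cup U]$ is rich with probability at least $1-\eta$.
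\end{lemma}

\begin{proof}
Every vertex of $G$ blocks, and is blocked by, at most $(1/t-\eps)n$ vertices. By Hoeffding's inequality for the hypergeometric distribution, the probability that some vertex of $Z\cup U$ blocks, or is blocked by, more than $(1/t-\eps/2)s$ other vertices of $U$ is at most $2(s+2t)\exp(-\eps^2s/4)$. For large $s$ this is at most~$\eta$, and $2t+1<\eps s/2$.
\end{proof}

Apply Lemma~\ref{lem:sample} with $\eta=1/2$ and $Z=\{v\}$, and then apply Lemma~\ref{lem:att} to the sample. A fixed $t$-set lies in $U$ with probability at most $(2s/n)^t$. Hence, with $c=\frac12(2s)^{-t}$,
\begin{equation}\label{eq:tiles}
\text{for every $v\in V$ at least $cn^t$ tiles $\sigma$ satisfy $a(v,\sigma)\leq1$.}
\end{equation}

We also need a standard supersaturation argument.

\begin{lemma}\label{lem:super}
Let $R$ be a digraph on $[m]$ and let $i_1\dots i_\ell$ be a walk in~$R$. Let $F\subseteq V^m$ be a set of at least $\beta n^m$ tuples, each of which induces a labelled copy of~$R$. Then there are at least $\frac12\beta^{\ell^m}n^\ell$ paths $v_1\dots v_\ell$ in $G$ with the following property. For every $I\subseteq[\ell]$ on which $j\mapsto i_j$ is injective, some member of $F$ has $v_j$ in coordinate $i_j$ for all $j\in I$.
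\end{lemma}

\begin{proof}
By $m$ applications of Jensen's inequality, there are at least $\beta^{\ell^m}n^{\ell m}$ arrays $(x_{i,j})_{i\in[m],j\in[\ell]}$ such that $(x_{1,j_1},\dots,x_{m,j_m})\in F$ for all $j_1,\dots,j_m\in[\ell]$. Only $O(n^{\ell m-1})$ arrays have a repeated entry. Each of the others yields a suitable path by setting $v_j=x_{i_j,j}$, and each path arises from at most $n^{\ell m-\ell}$ arrays.
\end{proof}

\subsection{Connecting Lemma}
An ordered pair $(\sigma,\sigma')$ of tiles is \emph{$\zeta$-joined} if, for some $\ell\leq1/\zeta$, at least $\zeta n^\ell$ sequences $w\in V^\ell$ make $\sigma w\sigma'$ a path. Such a sequence $w$ is a \emph{connector}. Note that every set of fewer than $\zeta^2n$ vertices is avoided by some connector.

A tile $\sigma$ is \emph{$\zeta$-connectable} if $(\sigma,\sigma')$ is $\zeta$-joined for at least two thirds of all tiles~$\sigma'$, and the same holds for $(\sigma',\sigma)$. Both properties are preserved when $\zeta$ decreases.

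\begin{lemma}[Connecting Lemma]\label{lem:conn}
\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item For every $\delta>0$ there is $\zeta>0$ such that all but at most $\delta n^t$ tiles are $\zeta$-connectable.
\item For every $\zeta>0$ there is $\xi>0$ such that every ordered pair of disjoint $\zeta$-connectable tiles is $\xi$-joined.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $s$ be given by Lemma~\ref{lem:sample} for $\eta=1/2$, and set
\[
m=2t+s\,,\qquad\delta'=\frac{c\delta}6\,,\qquad\text{and}\qquad\beta=\frac{\delta'}{2^{m^2+3}}\,.
\]
By Theorem~\ref{thm:walk} there is $L$ such that, in every rich digraph on $[m]$, any two tiles are connected by a walk with at most $L$ entries. Let $\zeta=\min\{\frac12\beta^{L^m},1/L\}$.

Suppose that more than $\delta'n^{2t}$ ordered pairs of tiles are not $\zeta$-joined. At least half of them consist of disjoint tiles. By Lemma~\ref{lem:sample}, at least $\delta'n^m/8$ sequences of $m$ distinct vertices start with such a pair and induce a rich digraph. At least $\beta n^m$ of them induce the same labelled digraph~$R$.

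In $R$ there is a walk from $1\dots t$ to $(t+1)\dots(2t)$ with $\ell\leq L$ entries. Lemma~\ref{lem:super} yields at least $\zeta n^\ell$ paths on $\ell$ vertices whose ends form a pair that is not $\zeta$-joined. One of these pairs has at least $\zeta n^{\ell-2t}$ connectors, which is absurd.

By~\eqref{eq:tiles}, every tile that is not $\zeta$-connectable belongs to at least $cn^t/3$ pairs that are not $\zeta$-joined. So there are at most $6\delta'n^t/c=\delta n^t$ such tiles.

For (b), let $\sigma$ and $\sigma'$ be disjoint and $\zeta$-connectable. At least $cn^t/3$ tiles $\rho$ are such that $(\sigma,\rho)$ and $(\rho,\sigma')$ are both $\zeta$-joined. By the pigeonhole principle, for some $\ell\leq t+2/\zeta$ there are at least $\frac c3(1+1/\zeta)^{-2}\zeta^2n^\ell$ walks $\sigma w\sigma'$ with $w\in V^\ell$. Only $O(n^{\ell-1})$ of them repeat a vertex.
\end{proof}

\subsection{Absorbing Path Lemma}
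A path $P$ is \emph{$\alpha$-absorbing} if, for every set $Y$ of at most $\alpha n$ vertices outside~$P$, some path with the same ends as $P$ has vertex set $V(P)\cup Y$.

\begin{lemma}[Absorbing Path Lemma]\label{lem:abs}
There are $\zeta>0$ and $\alpha\in(0,\eps/8]$ such that, for every $Z\subseteq V$ with $|Z|\leq\alpha n$, there is an $\alpha$-absorbing path that avoids~$Z$, has at most $\eps n/4$ vertices, and whose ends are disjoint $\zeta$-connectable tiles.
\end{lemma}

\begin{proof}
Let $\zeta$ be given by Lemma~\ref{lem:conn}\,(a) for $\delta=c/2$, and let $\xi$ be given by part~(b). A \emph{$v$-absorber} is a path on $3t$ vertices whose ends are $\zeta$-connectable tiles, and which remains a path with the same ends when $v$ is added in a suitable position.

By~\eqref{eq:tiles}, at least $cn^t/2$ tiles $\sigma$ with $a(v,\sigma)\leq1$ are $\zeta$-connectable. A proportion of at least $2^{-(t+1)^2}$ of them induce the same labelled digraph together with~$v$. We apply Lemma~\ref{lem:super} to these tiles and to the walk that traverses $1\dots t$ three times. Every resulting path is a $v$-absorber. Indeed, if $v$ is free, we place it after the $t$-th vertex. Otherwise we insert it next to the middle copy of its anchor, and the other two copies are then more than $k$ places away. So for some constant $\beta>0$, every vertex has at least $\beta n^{3t}$ absorbers.

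Let $\gamma>0$ be sufficiently small in terms of $\beta$ and~$\xi$, and set $\alpha=\beta\gamma/4$. For each $v$, at least $\beta n^{3t}/2$ of the $v$-absorbers avoid~$Z$. Select every absorber avoiding $Z$ independently with probability $\gamma n^{1-3t}$. By the inequalities of Markov and Chernoff, with positive probability
\begin{itemize}
\item at most $3\gamma n$ absorbers are selected,
\item at most $27t^2\gamma^2n\leq\alpha n/2$ pairs of them intersect, and
\item for every $v$ at least $3\alpha n/2$ of them are $v$-absorbers.
\end{itemize}
Delete one member of each intersecting pair. Then join the remaining absorbers one after another, using connectors that avoid $Z$, all remaining absorbers, and all earlier connectors. This is possible, since at most $\alpha n+3\gamma(3t+1/\xi)n<\min\{\xi^2,\eps/4\}n$ vertices are ever involved. The resulting path contains at least $\alpha n$ disjoint $v$-absorbers for every~$v$, so it is $\alpha$-absorbing.
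\end{proof}

\subsection{Path Cover Lemma}
We use the following form of the Frankl--R\"odl--Pippenger theorem, which is due to Kahn~\cite{Kahn}.

\begin{thm}[Kahn 1996]\label{thm:kahn}
For all $r$ and $\eta>0$ there is $\gamma>0$ such that the following holds. Let $w$ be a nonnegative weighting of the edges of an $r$-uniform hypergraph. Suppose that the edges through any vertex have total weight at most~$1$, and the edges through any two distinct vertices have total weight at most~$\gamma$. Then there is a matching with at least $(1-\eta)\sum_ew(e)$ edges.\qed
\end{thm}

A path $v_1\dots v_\ell$ is \emph{tidy} if $v_{i+k}v_i\in E$ for every $i\leq\ell-k$, and there are no two consecutive indices $i$ with $v_iv_{i+k}\notin E$.

\begin{lemma}[Path Cover Lemma]\label{lem:cover}
For every $\eta>0$ there is $\delta>0$ such that the following holds for every fixed $h\geq2$. If a set $\mathcal C$ of tiles contains all but at most $\delta n^t$ tiles, then all but at most $5\eta n$ vertices can be covered by disjoint tidy paths on $ht$ vertices whose ends are in~$\mathcal C$.
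\end{lemma}

\begin{proof}
Let $s$ be given by Lemma~\ref{lem:sample}, and set $\delta=\eta/s^t$. Choose a random $s$-set~$U$. If $G[U]$ is rich, take weights $x_S$ as in Lemma~\ref{lem:frac}, select $S$ with probability $tx_S/s$, and output a round of~$S$. For $\sigma\in\mathcal C$ let $\nu(\sigma)$ be the probability that $\sigma$ is the output. Then
\begin{equation}\label{eq:nu}
\nu(\sigma)\leq\Big(\frac sn\Big)^t\,,\qquad\sum_{\sigma\ni v}\nu(\sigma)\leq\frac tn\quad\text{for every }v\,,\qquad\text{and}\qquad\nu(\mathcal C)\geq1-2\eta\,.
\end{equation}

The \emph{type} of a tile is the set of positions occupied by the second vertices of its pairs. We define a measure of total mass $\nu(\mathcal C)$ on sequences $v_1\dots v_{ht}$. Start with a tile $v_1\dots v_t$ distributed according to~$\nu$. Then resample the coordinates $1,2,\dots,t,1,2,\dots$ in turn, each time according to $\nu$ conditioned on the type and on the other $t-1$ coordinates. Record the new vertices as $v_{t+1},\dots,v_{ht}$.

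Every intermediate tile is again distributed according to~$\nu$. Any $t$ consecutive entries of the sequence form a cyclic shift of one of these tiles, and all these tiles have the same type. So a sequence without repetitions is a tidy path with ends in~$\mathcal C$.

Let $\theta=\eta/(2^tht)$. Call a resampling step \emph{bad} if the event on which it conditions has measure less than $\theta n^{1-t}$. For each step there are at most $2^tn^{t-1}$ such events, so the sequences with a bad step have total measure at most~$\eta$. By~\eqref{eq:nu}, every other sequence has measure at most
\[
\Big(\frac sn\Big)^t\Big(\frac{s^t}{\theta n}\Big)^{ht-t}=O(n^{-ht})\,.
\]
Hence those among them that repeat a vertex have total measure $O(1/n)$. The remaining sequences are paths of total measure at least $1-4\eta$.

We weight each of these paths by $n/(ht)$ times its measure. By~\eqref{eq:nu}, the paths through any vertex have total weight at most~$1$. The paths through any two vertices have total weight $O(1/n)$. Theorem~\ref{thm:kahn}, applied to the vertex sets of the paths, yields at least $(1-5\eta)n/(ht)$ disjoint paths.
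\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the constants. Let $\zeta_{\rm A}$ and $\alpha$ be given by Lemma~\ref{lem:abs}. Let $\delta$ be given by Lemma~\ref{lem:cover} for $\eta=\alpha/10$, with $\eps/2$ in place of~$\eps$. By Lemma~\ref{lem:conn}\,(a) there is $\zeta\leq\zeta_{\rm A}$ such that all but at most $\delta(n/2)^t$ tiles are $\zeta$-connectable. Let $\xi$ be given by Lemma~\ref{lem:conn}\,(b). Finally, set
\[
\lambda=\frac\xi2\Big(\frac\alpha4\Big)^{1/\xi}\qquad\text{and fix an integer}\qquad h>\max\Big\{\frac2\eps,\frac1{\lambda\xi^2}\Big\}\,.
\]

We first choose a reservoir $Z$ by including every vertex independently with probability~$\alpha/4$. Every ordered pair of disjoint $\zeta$-connectable tiles has at least $\xi n^\ell$ connectors of some length $\ell\leq1/\xi$. The expected number of these inside $Z$ is at least $2\lambda n^\ell$, and a single vertex affects this number by at most $\ell n^{\ell-1}$. By the Azuma--Hoeffding inequality and the union bound, we can fix $Z$ such that $|Z|\leq\alpha n/2$ and every such pair has at least $\lambda n^\ell$ connectors inside~$Z$.

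Next, Lemma~\ref{lem:abs} provides an $\alpha$-absorbing path $P_{\rm A}$ that avoids~$Z$. The digraph $G'=G-Z-V(P_{\rm A})$ has $n'\geq(1-\eps/2)n$ vertices and satisfies $\delta^0(G')\geq(\frac k{k+1}+\frac\eps2)n'$. We apply Lemma~\ref{lem:cover} to $G'$ and to those of its tiles that are $\zeta$-connectable in~$G$. This gives disjoint tidy paths on $ht$ vertices that cover all but at most $\alpha n/2$ vertices of~$G'$.

Together with $P_{\rm A}$ we have at most $n/h$ paths, and we join them cyclically by disjoint connectors inside~$Z$. At any time at most $n/(h\xi)$ vertices of $Z$ have been used. They meet at most $n^\ell/(h\xi^2)<\lambda n^\ell$ sequences of length~$\ell$, so a suitable connector always exists.

At most $\alpha n$ vertices are left over, and we absorb them into~$P_{\rm A}$. In the resulting cyclic ordering of $V$, any $k+1$ consecutive vertices form a path. This proves~\ref{it:1} and~\ref{it:2}.

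The tidy paths are intervals of this ordering, and they cover at least $(1-\eps/2)n$ vertices. Each of them contains $ht-k$ long chords. All of these are present as backward arcs, and at least $(h-1)t/2$ of them are present as forward arcs. Since $(1-1/h)(1-\eps/2)\geq1-\eps$, assertion~\ref{it:3} follows.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

An asymptotic answer to Question~\ref{q:T} would require two further ingredients. One is a connecting lemma in which the long chords also point forwards. The other is a replacement for Lemma~\ref{lem:frac}, because repeating a tile produces a missing forward arc for each of its pairs. It would already be interesting to decide whether every rich digraph has a perfect fractional tiling by homomorphic images of $k$-th powers of directed cycles.

For backward long chords the second difficulty disappears, since tidy paths contain all of them. We expect that $(1-\eps)n$ can be replaced by $n$ in Theorem~\ref{thm:main}\,\ref{it:3}, which would extend the theorem of Zhang, Wang, and Yan~\cite{ZWY} to every~$k$. What is missing is a version of Theorem~\ref{thm:walk} in which no vertex blocks the vertex $k$ places before it.

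\begin{thebibliography}{99}

\bibitem{CDMT} A.~Czygrinow, L.~DeBiasio, T.~Molla, and A.~Treglown, \emph{Tiling directed graphs with tournaments}, Forum Math. Sigma \textbf{6} (2018), e2.

\bibitem{DHLMPT} L.~DeBiasio, J.~Han, A.~Lo, T.~Molla, S.~Piga, and A.~Treglown, \emph{Powers of Hamilton cycles in oriented and directed graphs}, arXiv:2412.18336.

\bibitem{EMRSS} O.~Ebsen, G.~S.~Maesaka, Chr.~Reiher, M.~Schacht, and B.~Sch\"ulke, \emph{Embedding spanning subgraphs in uniformly dense and inseparable graphs}, Random Structures Algorithms \textbf{57} (2020), 1077--1096.

\bibitem{GH} A.~Ghouila-Houri, \emph{Une condition suffisante d'existence d'un circuit hamiltonien}, C. R. Acad. Sci. Paris \textbf{251} (1960), 495--497.

\bibitem{Kahn} J.~Kahn, \emph{A linear programming perspective on the Frankl--R\"odl--Pippenger theorem}, Random Structures Algorithms \textbf{8} (1996), 149--157.

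\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy, and E.~Szemer\'edi, \emph{Proof of the Seymour conjecture for large graphs}, Ann. Comb. \textbf{2} (1998), 43--60.

\bibitem{Lang} R.~Lang, \emph{Tiling dense hypergraphs}, arXiv:2308.12281.

\bibitem{New} M.~H.~A.~Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. (2) \textbf{43} (1942), 223--243.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi, \emph{A Dirac-type theorem for 3-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\bibitem{Tr} A.~Treglown, \emph{A note on some embedding problems for oriented graphs}, J. Graph Theory \textbf{69} (2012), 330--336.

\bibitem{WWY} Z.~Wang, S.~Wei, and J.~Yan, \emph{The exact total degree threshold for the square of a Hamilton cycle in digraphs}, arXiv:2607.13831.

\bibitem{ZWY} J.~Zhang, Z.~Wang, and J.~Yan, \emph{A generalization of the Hamiltonian cycle in dense digraphs}, arXiv:2407.18636.

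\end{thebibliography}

\end{document}
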